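\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the Halburd--Korhonen \\
\vskip 1 mm
theorem on delay differential equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\begin{abstract}
The degree restrictions found by Halburd and Korhonen for a class of delay
differential equations with a meromorphic solution of hyper-order less than one
are derived from a single count of poles. No assumption is needed on the
rationality of the roots of the denominator. The degenerate case without a
derivative term, in which the original statement needs a correction, is included.
\end{abstract}

\section{Introduction}

Slowly growing meromorphic solutions have served as a test of integrability for
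difference equations since the work of Ablowitz, Halburd and Herbst \cite{AHH}.
Halburd and Korhonen \cite{HK} carried this test over to delay differential
equations. They studied the class
\begin{equation}\label{maineq}
w(z+1)-w(z-1)+a(z)\frac{w'(z)}{w(z)}=R(z,w(z))=\frac{P(z,w(z))}{Q(z,w(z))},
\end{equation}
which contains the delay Painlev\'e equation of Quispel, Capel and Sahadevan
\cite{QCS} as the case of constant $a$ and $R$. The purpose of this note is to
give a short proof of their main result \cite[Theorem~1.1]{HK}, in the following
form. We write $\deg_w(R)=\max\{\deg_w(P),\deg_w(Q)\}$.

\begin{theorem}\label{mainthm}
Suppose that $a(z)$ is rational and that $P(z,w)$ and $Q(z,w)$ are coprime
polynomials in $w$ over $\C(z)$, with $Q(z,0)\not\equiv0$. If \eqref{maineq} has
a non-rational meromorphic solution of hyper-order less than one, then
\begin{equation}\label{assertion}
\deg_w(P)=\deg_w(Q)+1\le3 \qquad\text{or}\qquad \deg_w(R)\le1,
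\end{equation}
unless $a\equiv0$ and $\deg_w(P)\le\deg_w(Q)=2$.
\end{theorem}

This differs from the statement in \cite{HK} in two ways. First, the roots of $Q$
need not be rational functions. Zhang and Huang \cite{ZH} asked whether that
hypothesis could be dropped, and dropped it for entire solutions. Second, the
exception in the last line is absent from \cite{HK}. The proof given there uses
the pole of $aw'/w$ at a pole of $w$, so it tacitly assumes that $a\not\equiv0$.
For $a\equiv0$ the conclusion \eqref{assertion} can fail. Indeed,
$u(z)=\tan(\pi z/4)$ has order one and satisfies $u(z\pm1)=(u\pm1)/(1\mp u)$, so
that
\[
u(z+1)-u(z-1)=-\frac{2(u(z)^2+1)}{u(z)^2-1}.
\]
This equation meets every hypothesis of \cite[Theorem~1.1]{HK}, and yet
$\deg_w(P)=\deg_w(Q)=2$. Nor can the exception be narrowed to fewer degrees. For
$w=zu+z^2/2$ and $w=u+z$, the difference $w(z+1)-w(z-1)$ equals $4(u+z)/(1-u^2)$
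and $4/(1-u^2)$ respectively, which gives $\deg_w(Q)=2$ with $\deg_w(P)=1$ and
$\deg_w(P)=0$.

The proof in \cite{HK} factorizes $Q$ and distinguishes cases according to the
degree of $P$ and the number and multiplicities of the roots of $Q$. In each case
the equation is iterated along a sequence of singularities, and the outcome is
fed into a lemma of Mohon'ko type. Polynomial $R$ is treated by a further
argument. Xu and Cao \cite{XC} developed this iteration for several delays, and
other extensions of the theorem appear in \cite{CCK,CC,KL,LL}.

Here we count all the poles of $R(z,w(z))$ at once, assigning each to the
neighbouring point at which $w$ has the higher pole. This needs no factorization,
no sequences of iterates and no Mohon'ko-type lemma. The idea of pairing
singularities with poles of $w$ comes from \cite{HK}, as do the observations that
a pole of $w$ forces another next to it and that the order at least doubles when
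$\deg_w(P)\ge\deg_w(Q)+2$. The standard estimates of Section~\ref{proofsec} are
those with which the proof in \cite{HK} begins. The closest precedent that we know
for a direct count is a lemma of Cao, Korhonen and Liu \cite{CKL}, who bound
$N(r,1/Q)$ by $N(r,w)$ for an equation with a single shift, before continuing by
iteration. With two shifts a pole of $w$ might be counted twice, and the point of
Lemma~\ref{count} below is to rule this out.

Our notation is that of Nevanlinna theory \cite{Hayman,Laine}. In particular,
$n(r,f)$ is the number of poles of $f$ in $|z|\le r$, counted with multiplicity,
and the hyper-order of $w$ is $\limsup_{r\to\infty}\log\log T(r,w)/\log r$. By
$S(r,w)$ we mean any quantity that is $o(T(r,w))$ as $r\to\infty$ outside a set of
finite logarithmic measure. There is nothing to prove if $P\equiv0$, so we assume
that $P\not\equiv0$ and put
\[
p=\deg_w(P),\qquad q=\deg_w(Q),\qquad F(z)=R(z,w(z)).
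\]

\section{Poles of the right-hand side}

The following lemma is elementary and involves no assumption on growth.

\begin{lemma}\label{count}
Let $a$, $P$ and $Q$ be as in Theorem~\ref{mainthm}, and let $w$ be a non-rational
meromorphic solution of \eqref{maineq}. Then
\begin{equation}\label{nineq}
n(r,F)\le k\,n(r+1,w)+O(1),\qquad\text{where}\quad
k=\begin{cases}
3 & \text{if } p=q+1,\\
2 & \text{if } p\le q \text{ and } a\equiv0,\\
1 & \text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu(z)$ and $\nu(z)$ be the pole orders of $w$ and $F$ at $z$, a point of
analyticity having pole order $0$. Let $z^*$ be whichever of $z-1$ and $z+1$ has
the larger value of $\mu$, with $z^*=z+1$ in case of a tie. Choose $r_0$ so that
each of $a$ and the coefficients of $P$ and $Q$ either vanishes identically or has
no zeros or poles in $|z|>r_0$. For $|z|>r_0$ we have three facts.
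\begin{enumerate}
\item[(a)] If $z$ is a pole of $w$, then $\nu(z)=\max\{p-q,0\}\,\mu(z)$, and
$aw'/w$ has a simple pole at $z$ unless $a\equiv0$.
\item[(b)] If $z$ is a pole of $F$ but not of $w$, then $aw'/w$ is analytic at
$z$. This is because $Q(z,w(z))=0\ne Q(z,0)$, so that $w(z)\ne0$.
\item[(c)] If $F$ and $aw'/w$ have different pole orders at $z$, then $\mu(z^*)$
is at least the larger of the two. This is because their difference is
$w(z+1)-w(z-1)$.
\end{enumerate}

Suppose that $p=q+1$. At a pole of $w$ we have $\nu(z)=\mu(z)$ by (a), and
elsewhere $\nu(z)\le\mu(z^*)$ by (b) and (c). Hence
$\nu(z)\le\mu(z-1)+\mu(z)+\mu(z+1)$, and summing over $r_0<|z|\le r$ gives
\eqref{nineq} with $k=3$.

From now on let $p\ne q+1$. By (a), the order $\nu(z)$ is never $1$ at a pole of
$w$. Together with (b), this shows that at each pole of $F$ in $|z|>r_0$ the pole
order of $aw'/w$ is smaller than that of $F$. So (c) gives
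\begin{equation}\label{key}
\nu(z)\le\mu(z^*),\qquad |z|>r_0.
\end{equation}
The map $z\mapsto z^*$ is at most two-to-one and $|z^*|\le|z|+1$, so summing
\eqref{key} gives \eqref{nineq} with $k=2$.

To obtain $k=1$ in the remaining cases, it suffices to show that $z\mapsto z^*$ is
injective on the poles of $F$ in $|z|>r_0+1$. Suppose that two such poles have the
same image $\zeta$. They are then $\zeta-1$ and $\zeta+1$, so the point
$\eta=\zeta^*$ is one of them. Thus $\eta^*=\zeta$, $|\zeta|>r_0$ and, by
\eqref{key},
\[
\mu(\zeta)\ge\nu(\eta)>0.
\]
If $p\le q$ and $a\not\equiv0$, then by (a) the function $aw'/w$ has a pole at
$\zeta$ while $F$ does not. By (c), $\eta$ is a pole of $w$, and so $\nu(\eta)=0$
by (a), a contradiction. If $p\ge q+2$, then $\nu\ge2\mu$ by (a), and \eqref{key}
gives
\[
\mu(\zeta)\ge\nu(\eta)\ge2\mu(\eta)\ge2\nu(\zeta)\ge4\mu(\zeta),
\]
which is again a contradiction.
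\end{proof}

\section{The proof of Theorem \ref{mainthm}}\label{proofsec}

We use three general facts, none of which involves equation \eqref{maineq}. They
hold for every non-rational meromorphic function $w$ of hyper-order less than one,
and for such a function $\log r=S(r,w)$.
\begin{enumerate}
\item[(i)] If $R(z,w)$ is rational in both arguments, then
\[
T(r,R(z,w(z)))=\deg_w(R)\,T(r,w)+S(r,w).
\]
This is the Valiron--Mohon'ko identity \cite[Theorem~2.2.5]{Laine}.
\item[(ii)] $m(r,w'/w)=S(r,w)$ and $m(r,w(z\pm1)/w(z))=S(r,w)$. These are the lemma
on the logarithmic derivative \cite{Hayman} and its difference analogue
\cite[Theorem~5.1]{HKT}.
\item[(iii)] $N(r+1,w)=N(r,w)+S(r,w)$. This is \cite[Lemma~8.3]{HKT}, applied to
the continuous non-decreasing function $N(r,w)$.
\end{enumerate}

Let $w$ be the solution in the theorem, and let $k$ be as in Lemma~\ref{count}.
Writing \eqref{maineq} as
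\[
F(z)=w(z)\left(\frac{w(z+1)}{w(z)}-\frac{w(z-1)}{w(z)}\right)+a(z)\frac{w'(z)}{w(z)},
\]
we see from (ii) that
\begin{equation}\label{mest}
m(r,F)\le m(r,w)+S(r,w).
\end{equation}
Since $1/t\le 5/(4(t+1))$ for $t\ge4$, Lemma~\ref{count} and (iii) give
\begin{equation}\label{Nest}
\begin{split}
N(r,F)&=\int_4^r\frac{n(t,F)}{t}\,dt+O(1)
\le\frac{5k}{4}\int_4^r\frac{n(t+1,w)}{t+1}\,dt+O(\log r)\\
&\le\frac{5k}{4}\,N(r,w)+S(r,w).
\end{split}
\end{equation}
Adding \eqref{mest} and \eqref{Nest} and using (i), we obtain
\[
\deg_w(R)\,T(r,w)\le\frac{5k}{4}\,T(r,w)+S(r,w).
\]
Hence $\deg_w(R)\le5k/4<k+1$, because $k\le3$. As the degree is an integer,
$\max\{p,q\}\le k$.

If $k=3$, this says that $p=q+1\le3$. If $k=1$, it says that $\deg_w(R)\le1$. If
$k=2$, then $a\equiv0$ and $p\le q\le2$, so either $\deg_w(R)\le1$ or $q=2$. This
proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AHH}
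M.~J. Ablowitz, R.~Halburd, and B.~Herbst, \emph{On the extension of the Painlev\'e
property to difference equations}, Nonlinearity \textbf{13} (2000), 889--905.

\bibitem{CCK}
T.~Cao, Y.~Chen, and R.~Korhonen, \emph{Meromorphic solutions of higher order delay
differential equations}, Bull. Sci. Math. \textbf{182} (2023), 103227.

\bibitem{CKL}
T.~Cao, R.~Korhonen, and W.~Liu, \emph{Transcendental meromorphic solutions and the
complex Schr\"odinger equation with delay}, arXiv:2505.15310 (2025).

\bibitem{CC}
Y.~Chen and T.~Cao, \emph{Meromorphic solutions of a first order differential
equations with delays}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022), 665--678.

\bibitem{HK}
R.~Halburd and R.~Korhonen, \emph{Growth of meromorphic solutions of delay
differential equations}, Proc. Amer. Math. Soc. \textbf{145} (2017), no.~6,
2513--2526; arXiv:1602.08318.

\bibitem{HKT}
R.~G. Halburd, R.~Korhonen, and K.~Tohge, \emph{Holomorphic curves with
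shift-invariant hyperplane preimages}, Trans. Amer. Math. Soc. \textbf{366} (2014),
no.~8, 4267--4298.

\bibitem{Hayman}
W.~K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{KL}
R.~Korhonen and Y.~Liu, \emph{On delay differential equations with meromorphic
solutions of hyper-order less than one}, Bull. Korean Math. Soc. \textbf{61}
(2024), no.~1, 229--246.

\bibitem{Laine}
I.~Laine, \emph{Nevanlinna theory and complex differential equations}, Walter de
Gruyter, Berlin, 1993.

\bibitem{LL}
I.~Laine and Z.~Latreuch, \emph{Remarks on meromorphic solutions of some
delay-differential equations}, Anal. Math. \textbf{48} (2022), no.~4, 1081ff.

\bibitem{QCS}
G.~R.~W. Quispel, H.~W. Capel, and R.~Sahadevan, \emph{Continuous symmetries of
differential-difference equations: the Kac-van Moerbeke equation and Painlev\'e
reduction}, Phys. Lett. A \textbf{170} (1992), 379--383.

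\bibitem{XC}
L.~Xu and T.~Cao, \emph{Meromorphic solutions of delay differential equations
related to logistic type and generalizations}, arXiv:1812.11545.

\bibitem{ZH}
R.-R. Zhang and Z.-B. Huang, \emph{Entire solutions of delay differential equations
of Malmquist type}, J. Appl. Anal. Comput. \textbf{10} (2020), no.~5, 1720--1740.

\end{thebibliography}

\end{document}
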